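\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Short Proofs for Efficient Reallocation\\ under Additive and Responsive Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents who already hold indivisible objects may want to know whether a trade can help one of them without hurting any other. Aziz, Bir\'o, Lang, Lesca and Monnot studied this question for cardinal and for ordinal preferences, and we give short proofs of their principal results in both settings. For additive utilities, they showed by two separate reductions that testing Pareto optimality is strongly coNP-complete with two objects per agent, and with three utility values. We give one elementary reduction that meets both restrictions at once. For ordinal preferences, they showed that the necessarily Pareto optimal assignments are the possibly Pareto optimal ones without a one-for-two swap. We derive this from a single inequality, applied twice to a smallest Pareto improvement.
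\end{abstract}

\maketitle

\section{Introduction}

An assignment of objects to agents is worth revising when some reallocation makes one agent better off and nobody worse off. If each agent holds one object and can use only one, it suffices to look for a trading cycle~\cite{ACMM}. With larger bundles, an agent may accept several minor objects in return for a valuable one, and cycles no longer capture every improvement.

Aziz, Bir\'o, Lang, Lesca and Monnot~\cite{ABLLM} determined the effect of such trades in two settings. When additive utilities are given, testing Pareto optimality is hard already for bundles of size two. When only rankings of single objects are given, and optimality is required for all additive utilities that fit the rankings, the test is easy: apart from trading cycles, the only obstruction is an exchange of two objects for one. These two theorems have the longest proofs in~\cite{ABLLM}. We reprove both in full, with ties allowed in the rankings. The only outside result that we use is the NP-completeness of \textsc{Exact Cover by 3-Sets}.

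\paragraph{Contributions}
In the cardinal setting, Theorem~\ref{th:hard} contains Theorems~2 and~3 of~\cite{ABLLM} (we follow the numbering of the arXiv version). The original proof for two objects per agent starts from numerical matching with target sums. It uses graded and perturbed utilities, fixes all bundle sizes by counting, and then traces the possible trades. The original proof for three utility values is a second reduction, from a restricted satisfiability problem, in which one agent holds unboundedly many objects. Our reduction is described by a table with three rows, and its analysis turns on whether one particular object moves.

In the ordinal setting, Theorem~\ref{th:npo} contains Theorem~9 of~\cite{ABLLM}. The original proof sorts the agents into three classes, builds for two of the classes a one-to-one correspondence between received and surrendered objects, and shows that a walk guided by it must close at an agent of the third class. We need neither the classes nor the correspondence. We link every object that an agent receives to the worst object she surrenders, and any cycle of these links gives a contradiction.

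\paragraph{Related Work}
De Keijzer et al.~\cite{K08,KBKZ} proved that testing Pareto optimality under additive utilities is coNP-complete. Their reduction has an agent who releases one object only after collecting many others, and this object compensates the agent who supplies the trade. We borrow this device, which also drives Theorem~3 of~\cite{ABLLM}. A sequence of agents who each hold two objects and must all trade together occurs in the proof of Theorem~2 of~\cite{ABLLM}. We use a plain chain of this kind as the supplier and combine it with set packing. More recently, hardness has been established for two values per agent by Jin and Tao~\cite{JT}, and for integer values bounded by a constant by Bu and Tao~\cite{BT}. Theorem~\ref{th:hard} does not imply those results: it bounds the bundle sizes and the number of values, but its largest value grows with the instance.

Necessary Pareto optimality goes back to Brams et al.~\cite{BEF} and Bouveret et al.~\cite{BEL}. Segal-Halevi et al.~\cite{SHA} apply the characterization of~\cite{ABLLM} to utilities with diminishing differences, and we know of no second proof of it. Two facts in our argument already appear in the original proof: bundle sizes are preserved, and received objects are no worse than the worst one previously held. Choosing a smallest improvement and undoing a cycle of indifferent exchanges is a known technique. It is used for lexicographic and bivalued utilities in~\cite[Theorem~5 and Lemma~4]{ABLLM}, and smallest improvements are central to~\cite{JT}. Our contribution is to see that this technique makes the rest of the original argument unnecessary.

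\section{Preliminaries}

Let $N$ be a finite set of agents and $O$ a set of $m$ objects. An \emph{assignment} $p$ divides $O$ into disjoint, possibly empty, bundles $p(i)$, $i\in N$. Agent $i$ \emph{holds} the objects of $p(i)$. She has a utility $u_i(o)\ge 0$ for each object, and $u_i(S)=\sum_{o\in S}u_i(o)$ for $S\subseteq O$.

An assignment $q$ is \emph{individually rational} for $p$ if $u_i(q(i))\ge u_i(p(i))$ for all $i$. If moreover one of these inequalities is strict, then $q$ is a \emph{Pareto improvement} on $p$. We call $p$ \emph{Pareto optimal} when it has no Pareto improvement.

In Section~\ref{sec:ordinal}, each agent $i$ reports only a complete and transitive relation $\succsim_i$ on $O$, with strict part $\succ_i$. A utility profile $u$ is \emph{consistent} if all its values are positive and
\[
u_i(o)\ge u_i(o')\iff o\succsim_i o' \qquad\text{for all } i\in N \text{ and } o,o'\in O.
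\]
As in~\cite{ABLLM}, an assignment is \emph{possibly Pareto optimal} if it is Pareto optimal for at least one consistent profile, and \emph{necessarily Pareto optimal} if it is Pareto optimal for all of them.

\section{Additive utilities}

We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete~\cite[problem SP2]{GJ}: given a family of three-element subsets of a set of size $3k$, decide whether $k$ members of the family are pairwise disjoint.

\begin{theorem}\label{th:hard}
Deciding whether an assignment is Pareto optimal is strongly coNP-complete. This holds even when every agent holds exactly two objects and, simultaneously, the whole utility profile takes only three values, all positive.
\end{theorem}

\begin{proof}
A Pareto improvement certifies a negative answer, so the problem is in coNP.

Take an instance of \textsc{Exact Cover by 3-Sets}. We may assume that $k\ge3$ and that the family is nonempty. Add to each triple $k-3$ new elements that belong to no other set. This does not affect disjointness. We obtain a family $\mathcal F$ of $k$-element subsets of a set $\{e_1,\dots,e_r\}$, and must decide whether $k$ of them are pairwise disjoint.

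Create a \emph{keeper} for each $j\in\{1,\dots,r\}$, a \emph{buyer} for each $S\in\mathcal F$, and one \emph{collector}. The objects are those in the second column below, which defines the assignment $p$.
\begin{center}
\begin{tabular}{llllc}
\toprule
agent & holds in $p$ & values at $k$ & values at $1$ & utility in $p$\\
\midrule
keeper $j$ & $e_j,\ c_j$ & $c_{j-1}$ & $e_j$ and $c_j$ & $2$\\
buyer $S$ & $t_S,\ d_S$ & $t_S$ & $d_S$ and each element of $S$ & $k+1$\\
collector & $c_0,\ d$ & $c_0$ & $d$ and each $t_S$ & $k+1$\\
\bottomrule
\end{tabular}
\end{center}
All remaining utilities are $\varepsilon=1/(2m)$. The instance has polynomial size, and scaling by $2m$ turns the three values into polynomially bounded integers. The objects worth $\varepsilon$ to an agent total less than $1$, while every number in the table is an integer. We may therefore ignore these objects when asking whether she reaches her utility in $p$.

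Suppose that $k$ sets of $\mathcal F$ are pairwise disjoint. For each of these sets $S$, give buyer $S$ the bundle $S\cup\{d_S\}$ and give $t_S$ to the collector, who also retains $d$. Give $c_{j-1}$ to keeper $j$ for every $j$. The other buyers keep their bundles, and leftover objects go to the collector. Every buyer and the collector get at least $k+1$, and every keeper gets $k>2$. This is a Pareto improvement.

Conversely, let $q$ be a Pareto improvement on $p$. Assume first that the collector retains $c_0$. Then keeper $1$ needs both $e_1$ and $c_1$, so keeper $2$ needs both $e_2$ and $c_2$, and so on along the chain. As no element is available to the buyers, each buyer $S$ needs both $t_S$ and $d_S$. Finally the collector needs $d$. Thus $q=p$, which is impossible.

So the collector loses $c_0$. To reach $k+1$, she must receive $t_S$ for at least $k$ sets $S$. Each of the corresponding buyers then needs all $k+1$ objects that she values at $1$, and in particular all of $S$. These sets lie in different bundles of $q$, so they are pairwise disjoint.
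\end{proof}

The same proof works with $\varepsilon=0$. As noted in~\cite[Lemma~1]{ABLLM}, hardness of testing carries over to the search problem.

\begin{corollary}
Under the restrictions of Theorem~\ref{th:hard}, it is NP-hard to find a Pareto optimal assignment that is individually rational for a given assignment $p$.
\end{corollary}

\begin{proof}
Given such an assignment $q$, the assignment $p$ is Pareto optimal exactly when every agent has the same utility in $p$ and in $q$.
\end{proof}

\section{Ordinal preferences}\label{sec:ordinal}

\subsection{Possible Pareto Optimality}

Following~\cite{ABLLM}, let $G(p)$ be the directed graph on $O$ with an edge $(o,o')$ whenever $o\ne o'$ and the agent $i$ who holds $o$ in $p$ has $o'\succsim_i o$. The edge is \emph{strict} if $o'\succ_i o$. An \emph{improving cycle} is a simple directed cycle with at least one strict edge. We need only the following observation, which is the easy direction of~\cite[Theorem~7]{ABLLM}.

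\begin{lemma}\label{lem:cycle}
If $G(p)$ has an improving cycle, then $p$ is not possibly Pareto optimal.
\end{lemma}

\begin{proof}
For each edge $(o,o')$ of the cycle, give the holder of $o$ the object $o'$ instead of $o$. The result is an assignment. Under any consistent profile, none of these replacements lowers a utility and at least one raises a utility.
\end{proof}

\subsection{Necessary Pareto Optimality}

An assignment $p$ admits a \emph{one-for-two swap} if, for some agent $i$, there are distinct objects $x,y\in p(i)$ and an object $z\notin p(i)$ with $z\succ_i x\succsim_i y$. In~\cite{ABLLM} this is called a one-for-two Pareto improvement swap.

\begin{example}
Let two agents share the ranking $o_1\succ o_2\succ o_3$, with $p(1)=\{o_1\}$ and $p(2)=\{o_2,o_3\}$. The graph $G(p)$ is acyclic, but there is a one-for-two swap. It benefits both agents if they value $o_1,o_2,o_3$ at $4,3,2$ and at $4,2,1$, respectively.
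\end{example}

The equivalence of (1) and (2) below is Theorem~9 of~\cite{ABLLM}.

\begin{theorem}\label{th:npo}
The following conditions on an assignment $p$ are equivalent.
\begin{enumerate}
\item[(1)] $p$ is necessarily Pareto optimal.
\item[(2)] $p$ is possibly Pareto optimal and admits no one-for-two swap.
\item[(3)] $G(p)$ has no improving cycle and $p$ admits no one-for-two swap.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The ranks $r_i(o)=|\{o': o\succsim_i o'\}|\in\{1,\dots,m\}$ form a consistent profile, so $p$ is possibly Pareto optimal. Suppose that $i,x,y,z$ form a one-for-two swap, and let $j$ hold $z$. Use the consistent utilities $u_i(o)=3^{r_i(o)}$ and $u_h(o)=m+r_h(o)$ for $h\ne i$. Then $u_i(z)>u_i(x)+u_i(y)$ and $u_j(x)+u_j(y)>2m\ge u_j(z)$. Both agents gain by trading $x,y$ for $z$, contrary to (1).

\smallskip
(2)$\Rightarrow$(3). This is Lemma~\ref{lem:cycle}.

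\smallskip
(3)$\Rightarrow$(1). Suppose that $p$ has a Pareto improvement under some consistent profile $u$. Choose one, $q$, for which the set $M$ of objects that change hands is smallest. Agent $i$ loses $L_i=p(i)\setminus q(i)$ and receives $R_i=q(i)\setminus p(i)$, and $u_i(R_i)\ge u_i(L_i)$.

If $L_i\neq\emptyset$, let $w_i$ be an object of $L_i$ that $i$ likes least. She values each $x\in L_i\setminus\{w_i\}$ at least as much as each $z\in R_i$, since otherwise $z\succ_i x\succsim_i w_i$ would be a one-for-two swap. Hence
\begin{equation}\label{eq:key}
u_i(S)\le u_i(L_i)-u_i(w_i)\qquad\text{for every $S\subseteq R_i$ with $|S|<|L_i|$.}\tag{$*$}
\end{equation}
The set $S=R_i$ violates this inequality, because $u_i(w_i)>0$. So $|R_i|\ge|L_i|$, which is also true when $L_i=\emptyset$. Both sides sum to $|M|$ over all agents, and therefore $|R_i|=|L_i|$ for every $i$. Now, for any $o\in R_i$, we can apply \eqref{eq:key} to $S=R_i\setminus\{o\}$ and obtain
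\[
u_i(o)=u_i(R_i)-u_i(S)\ge u_i(w_i).
\]

Thus each $o\in M$ is entered by an edge $(w_i,o)$ of $G(p)$, where $i$ is the agent who receives $o$. These edges start in $M$, and $M\ne\emptyset$, so following them backwards yields a simple cycle $C$. By (3), no edge of $C$ is strict. Modify $q$ by returning the objects of $C$ to their holders in $p$. For each edge $(w_i,o)$ of $C$, agent $i$ gives back $o$ and recovers $w_i$, which she values equally, and nothing else changes. All utilities stay as in $q$. We have found a Pareto improvement on $p$ that moves fewer objects, a contradiction.
\end{proof}

\begin{corollary}
Necessary Pareto optimality can be tested in polynomial time.
\end{corollary}

\begin{proof}
Check that no strict edge of $G(p)$ lies within a strongly connected component, and inspect all triples of objects for a one-for-two swap.
\end{proof}

\begin{remark}
The argument also shows that (3) gives Pareto optimality under responsive preferences that need not be additive (compare~\cite[Theorem~8]{ABLLM}). These are complete and transitive preferences over bundles for which adding an object is strictly beneficial, and exchanging one object for another is beneficial, neutral or harmful as $\succsim_i$ dictates. Suppose that $|R_i|<|L_i|$, or that $|R_i|=|L_i|$ and $w_i\succ_i o$ for some $o\in R_i$. In the first case, exchange the objects of $R_i$ for objects of $L_i\setminus\{w_i\}$ and add the rest of $L_i$. In the second, exchange $R_i\setminus\{o\}$ for $L_i\setminus\{w_i\}$ object by object, and then $o$ for $w_i$. Either way $q(i)$ turns into $p(i)$, no step is harmful and the last is beneficial, which is impossible. This replaces the two uses of \eqref{eq:key}. The final paragraph of the proof makes only neutral exchanges and applies unchanged.
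\end{remark}

\section{Conclusions}

Each of the two results rests on one observation. In the cardinal setting, a chain of agents with two objects each can stand in for a single large supplier, and then testing Pareto optimality encodes set packing directly. In the ordinal setting, excluding one-for-two swaps forces every Pareto improvement to contain a cycle of $G(p)$, and in a smallest improvement this cycle cannot consist of indifferences alone.

\end{document}
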